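\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Oscillation and symmetry of coexistence limit profiles of predator-prey parabolic Dirichlet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lotka-Volterra predator-prey system with diffusion, constant coefficients, and Dirichlet boundary conditions. In every smooth bounded domain, intervals and balls included, we find coefficients for which the coexistence state is unique and unstable, and coefficients for which there is a stable limit cycle. A main tool is a parabolic version of the entry-exit lemma of singular perturbation theory. In thin annuli we obtain rotating waves, which show that the asymptotic symmetry theorem for competing species fails for predator and prey. On the other hand, every positive solution converges if the product of the interaction coefficients is at most $9+6\sqrt3$, and in radial domains the limit is then radially symmetric.
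\end{abstract}

\section{Introduction}

This paper is concerned with the long-time behavior and the asymptotic shape of positive solutions of the Lotka-Volterra predator-prey problem
\begin{equation}\label{P}
\begin{aligned}
u_t-d\Delta u&=a_1u-u^2-buv, &&\quad x\in\Omega,\ t>0,\\
v_t-\Delta v&=a_2v-v^2+cuv, &&\quad x\in\Omega,\ t>0,\\
u=v&=0, &&\quad x\in\partial\Omega,\ t>0.
\end{aligned}
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge1$, is a smooth bounded domain, and $b,c,d>0$ and $a_1,a_2\in\R$ are constants. The phase space is $C_0(\overline\Omega)^2$. A solution is called \emph{positive} if both components are positive in $\Omega$ for $t>0$, and a positive steady state is a \emph{coexistence state}. Positive solutions are global and bounded by comparison. Their accumulation points as $t\to\infty$ form the set $\omega(u,v)$ of \emph{limit profiles}. As in \cite{S}, we speak of a \emph{coexistence} profile if neither component vanishes identically, and of a \emph{semi-trivial} profile if exactly one does.

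Suppose for a moment that $\Omega$ is a ball or an annulus $B$. For a unit vector $e$, let $\sigma_e(x):=x-2(x\cdot e)e$ and $B(e):=\{x\in B: x\cdot e>0\}$. A function is \emph{foliated Schwarz symmetric} with respect to a unit vector $p$ if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in this angle. For competing species ($c<0$), Salda\~na \cite{S} considered initial data with
\begin{equation}\label{refl}
u_0\ge u_0\circ\sigma_e,\quad v_0\le v_0\circ\sigma_e\quad\text{in }B(e),\qquad u_0\not\equiv u_0\circ\sigma_e,\quad v_0\not\equiv v_0\circ\sigma_e.
\end{equation}
He proved that there is a single $p$ such that the two components of every limit profile are foliated Schwarz symmetric with respect to $p$ and $-p$. For predator and prey, the results in \cite{S} cover only semi-trivial profiles. There is no comparison principle in this case, and the shape of coexistence profiles is tied to an older question: does a positive solution of \eqref{P} always settle at a steady state?

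The existence of coexistence states has been understood since \cite{BB,D,Li}. Uniqueness holds on intervals \cite{LP} and among radial functions \cite{DLO}, and stability is known in special parameter ranges \cite{Y,HLS}. Under Neumann conditions the constant coexistence state attracts all positive solutions, by Volterra's Lyapunov function. For the Dirichlet problem, the stability of the coexistence state has to our knowledge remained open even on an interval; see \cite{DS,HLS,LM} for background. Our main result gives a negative answer in every domain. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

\begin{theo}\label{T1}
Let $\Omega\subset\R^N$, $N\ge1$, be any smooth bounded domain. There are $a_2<0$ and $d_0>0$ such that the following holds for all $d,b\ge d_0$, with $a_1=d\lambda_1+K/c$.
\begin{itemize}
\item[(i)] If $K$ is large and $c\ge c_0(K)$, then \eqref{P} has exactly one coexistence state. Its linearization has a pair of nonreal eigenvalues with positive real part.
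\item[(ii)] There is $K>0$ such that, for all large $c$, system \eqref{P} has a positive nonstationary time-periodic solution which is orbitally exponentially stable. Its period divided by $c$ has a positive limit as $c\to\infty$.
\end{itemize}
\end{theo}

The periodic orbit is hyperbolic, so it persists for an open set of coefficients. We deduce Theorem \ref{T1} from an explicit criterion. Write $\la\cdot,\cdot\ra$ for the product in $L^2(\Omega)$. Let $\varphi>0$ be the eigenfunction for $\lambda_1$ with $\|\varphi\|_2=1$, and let $\cR$ be the inverse of $-\Delta-\lambda_1$ on $\varphi^\perp$, extended by $\cR\varphi=0$. For $X>0$, let $\mu(X)$ be the largest Dirichlet eigenvalue of $\Delta+X\varphi$, with eigenfunction $\psi_X>0$, $\|\psi_X\|_2=1$. Define
\begin{equation}\label{beta}
I(X):=\int_\Omega\varphi^2\psi_X,\qquad
\beta(X):=XI'(X)+\frac Xd\la\psi_X^2,\cR(\varphi\psi_X)\ra+\frac1b\int_\Omega\psi_X^3 .
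\end{equation}

\begin{theo}\label{T2}
Let $d,b>0$ and assume that
\begin{itemize}
\item[(h)] there is $X_0>0$ with $a_2=-\mu(X_0)$ and $\beta(X_0)<0$.
\end{itemize}
Then conclusions (i) and (ii) of Theorem \ref{T1} hold.
\end{theo}

In suitable domains the criterion also covers equal diffusion rates.

\begin{coro}\label{C}
For every $N\ge2$ and all $d,b>0$, there are a smooth bounded domain in $\R^N$ and $a_2<0$ for which conclusions (i) and (ii) of Theorem \ref{T1} hold.
\end{coro}

The mechanism behind (h) is the following. When $a_1$ is close to $d\lambda_1$, the prey has the shape $cu\approx X\varphi$, and the predator adopts the shape $\psi_X$. As $X$ grows, the predators crowd at the maxima of $\varphi$, and their effect $I(X)$ on the prey tends to zero. Diffusion thus turns the linear functional response into the sublinear response $XI(X)$. Such responses are the classical source of oscillations in the Rosenzweig-MacArthur model \cite{RM}.

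The closest earlier result is due to Lou and Xin \cite{LX}. They obtain instability and a local Hopf bifurcation for one-dimensional Neumann problems with suitably chosen $x$-dependent coefficients, and one of their examples also has a concentrated predator. Here the coefficients are constant, the domain is arbitrary, and the stable cycle is a relaxation oscillation. It consists of a fast outbreak of the predator followed by a slow recovery of the prey. For ordinary differential equations such cycles are constructed with the entry-exit function, see \cite{DMS,Hsu,HR}. We follow that scheme and prove the version needed for parabolic equations.

We now return to the question of symmetry. Let $R_\theta$ be the rotation by the angle $\theta$ in the $x_1x_2$-plane.

\begin{theo}\label{T3}
Let $N\ge2$, $\ell\ge1$, and let $\Omega=B$ be an annulus whose ratio of radii is sufficiently close to $1$. Then, for suitable constant coefficients, \eqref{P} has a positive nonstationary solution of the form $(u,v)(x,t)=(u_0,v_0)(R_{\alpha t}x)$, $\alpha\neq0$, with the following properties.
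\begin{itemize}
\item[(i)] If $\ell=1$, then \eqref{refl} holds for some $e$. However, there is no $p$ with respect to which the first components of all limit profiles are foliated Schwarz symmetric.
\item[(ii)] If $\ell\ge2$, then the limit profiles are invariant under $R_{2\pi/\ell}$, and none of their components is foliated Schwarz symmetric.
\end{itemize}
\end{theo}

All these phenomena require a strong interaction, as the next result shows.

\begin{theo}\label{T4}
If $bc\le9+6\sqrt3$, then \eqref{P} has a nonnegative steady state to which every positive solution converges uniformly. In particular, in a ball or an annulus all limit profiles are radially symmetric.
\end{theo}

The proof uses a Lyapunov functional with cubic dissipation. Cubic test functions were used by He and Ni \cite{HN} for competition systems with $bc\le1$, and functionals weighted by a steady state were used by Ni, Shi, and Wang \cite{NSW}.

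The paper is organized as follows. Section \ref{S2} contains the entry-exit lemma, and Section \ref{S3} the verification of (h). Theorems \ref{T1} and \ref{T2} and Corollary \ref{C} are proved in Section \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}.

\section{A parabolic version of the entry-exit lemma}\label{S2}

Let $A_0$ generate an analytic semigroup on a Banach space $\mathcal W$ and have compact resolvent. For $\eps\ge0$ and $p=(X,Y,w)\in(0,\infty)\times\R\times\mathcal W$, consider
\begin{equation}\label{abs}
\begin{aligned}
X'&=\eps k_1(X,w)+Yk_2(X,w),\qquad Y'=YG(X,Y,w),\\
w'&=A(X)w+F_0(X,w)+\eps F_1(X,w)+YF_2(X,w).
\end{aligned}
\end{equation}
Put $k(X):=k_1(X,0)$ and $g(X):=G(X,0,0)$. We assume the following.
\begin{itemize}
\item[$(H_1)$] The maps $k_i$, $G$, $F_i$, and $X\mapsto A(X)-A_0\in\mathcal L(\mathcal W)$ are smooth. They and their derivatives are bounded for $X$ in compact sets and $(Y,w)$ in bounded sets. Moreover, $F_0(X,0)=0$ and $D_wF_0(X,0)=0$.
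\item[$(H_2)$] The spectrum of each $A(X)$ lies in the open left half-plane, and there is $X_0>0$ such that $g(X)$ has the sign of $X-X_0$.
\end{itemize}

\begin{remark}\label{R}
For $\eps=0$ the points $\mathbf e(X):=(X,0,0)$ are equilibria. The spectrum of the linearization consists of $0$, $g(X)$, and the spectrum of $A(X)$. We use two standard facts from invariant manifold theory \cite{H}.

If $X<X_0$, then every solution starting at a point $p$ near $\mathbf e(X)$ converges to an equilibrium $\mathbf e(X_\infty(p))$. The function $X_\infty$ is smooth, and $X_\infty(X,0,w)=X$.

If $X>X_0$, then the solutions which tend exponentially to $\mathbf e(X)$ as $t\to-\infty$ form a curve. Near $\mathbf e(X)$ we parametrize it by its $Y$-coordinate as $\Gamma(X,Y)$. The map $\Gamma$ is smooth, and $\Gamma(X,0)=\mathbf e(X)$.
\end{remark}

\begin{lemma}\label{EE}
Let $0<X_-<X_0<X_+$, with $k>0$ on $[X_-,X_+]$ and $\int_{X_-}^{X_+}g/k\,dX=0$. There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, $\Sigma:=\{Y=\delta\}$, and let $p_-\in\Sigma$ satisfy $\|p_--\mathbf e(X_-)\|<\delta_0$ and $X_\infty(p_-)=X_-$. Then, for small $\eps>0$ and $p\in\Sigma$ near $p_-$, the solution starting at $p$ has a first return $\cT_\eps(p)$ to $\Sigma$, at a time $T$. As $(\eps,p)\to(0,p_-)$,
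\begin{equation*}
\eps T\to T_0:=\int_{X_-}^{X_+}\frac{dX}{k},\qquad \cT_\eps(p)\to\Gamma(X_+,\delta),
\end{equation*}
and, in operator norm,
\begin{equation}\label{DT}
D\cT_\eps(p)\to\frac{(g/k)(X_-)}{(g/k)(X_+)}\ \partial_X\Gamma(X_+,\delta)\otimes DX_\infty(p_-).
\end{equation}
\end{lemma}

\begin{proof}
The positive constants $C,\gamma$ below may change from line to line, but do not depend on $\delta_0,\delta,\eps,p$. Fix a compact interval $J$ on which $k>0$ and whose interior contains $[X_-,X_+]$. The operators $A(X)$, $X\in J$, are uniformly exponentially stable. By freezing coefficients on time intervals of fixed length, the evolution operator of $A(X(t))+B(t)$ is bounded by $Ce^{-\gamma(t-s)}$ whenever $|X'|$ and $\|B\|$ are small.

\emph{Step 1: the orbit.} Let $\delta_0$ and $\eps$ be small. As long as $X\in J$ and $Y\le\delta$, we have
\begin{equation}\label{e1}
\begin{gathered}
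\|w(t)\|\le C\delta_0e^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}(\eps+Y(s))\,ds,\\
|X'-\eps k(X)|\le C(\eps\|w\|+Y),\qquad |(\log Y)'-g(X)|\le C(\|w\|+Y).
\end{gathered}
\end{equation}
While $X$ is near $X_-$ we have $(\log Y)'\le-\gamma$. Hence $Y$ falls to $\eps^2$ in a time $O(|\log\eps|)$. Between a fixed time $L$ and this moment, $X$ changes by $O(e^{-\gamma L})+o(1)$. Continuous dependence on $[0,L]$ shows that $X=X_-+o(1)$ at this moment.

Next, let $\bar X'=k(\bar X)$, $\bar X(0)=X_-$. While $Y\le\eps^2$ and $\eps t$ is bounded, \eqref{e1} gives $\int_0^t\|w\|\le C$, and therefore
\[
X(t)=\bar X(\eps t)+o(1),\qquad \eps\log Y(t)=\int_0^{\eps t}g(\bar X(s))\,ds+o(1).
\]
The last integral is negative for $0<\eps t<T_0$ and changes sign at $T_0$. Also, $Y$ keeps decreasing while $\eps t$ is small. Thus $Y$ returns to $\eps^2$ when $\eps t=T_0+o(1)$ and $X=X_++o(1)$.

From then on $(\log Y)'\ge\gamma$. So $Y$ reaches $\delta$ after a further time $O(|\log\eps|)$, during which $X=X_++O(Y)+o(1)$. This proves $\eps T\to T_0$, and on $[0,T]$ we obtain
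\begin{equation}\label{e2}
Y(t)\le\delta_0e^{-\gamma\min\{t,T-t\}},\qquad \|w(t)\|\le C\big(\eps+\delta_0e^{-\gamma\min\{t,T-t\}}\big).
\end{equation}
By parabolic compactness, $p(T+\cdot)$ converges along subsequences to a solution on $(-\infty,0]$ for $\eps=0$. This solution tends exponentially to $\mathbf e(X_+)$ as $t\to-\infty$. Hence $\cT_\eps(p)\to\Gamma(X_+,\delta)$.

\emph{Step 2: bounds for the derivative.} The return is transversal, so $T$ and $\cT_\eps$ are smooth in $p$. We use the coordinates $(X,\log Y,w)$. Let $Z=(\xi,\eta,\zeta)$ solve the variational equation, and put $S:=\|w\||\xi|+\|\zeta\|$. Then
\begin{equation}\label{var}
\begin{aligned}
\xi'&=\eps k'(X)\xi+O(\eps S+Y\|Z\|),\qquad \eta'=g'(X)\xi+O(S+Y\|Z\|),\\
\zeta'&=\big(A(X)+O(\delta_0+\eps)\big)\zeta+O\big((\|w\|+\eps)|\xi|+Y\|Z\|\big).
\end{aligned}
\end{equation}
By \eqref{e1} and \eqref{var}, the two quantities
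\begin{equation}\label{inv}
\frac{\xi}{k(X)}\qquad\text{and}\qquad\Theta(Z):=\eps\eta-\frac{g(X)}{k(X)}\,\xi
\end{equation}
have time derivatives of size $O(\eps S+Y\|Z\|)$.

Let $Z^-$ be the solution whose initial value is a given unit tangent vector of $\Sigma$. Let $\dot T$ be the derivative of $T$ in this direction, and put $Z^+:=Z^-+\dot T\,p'(t)$. Then $Z^+$ also solves the variational equation, and
\[
\eta^-(0)=\eta^+(T)=0,\qquad Z^+(T)=D\cT_\eps(p)Z^-(0).
\]
Fix a small $\vartheta>0$ such that $(\log Y)'\le-\gamma$ at $t_*:=\vartheta/\eps$. We study $Z^-$ on $J^-:=[0,t_*]$ and $Z^+$ on $J^+:=[t_*,T]$. Let $t^\pm$ be the left endpoint of $J^\pm$, and let $M^\pm:=\sup_{J^\pm}(|\xi^\pm|+\|\zeta^\pm\|)$. Put $r(t):=t$ on $J^-$ and $r(t):=T-t$ on $J^+$. After decreasing $\gamma$, \eqref{e2} holds with $r(t)$ in place of the minimum.

Since $\int_0^TY\le C$, Gronwall's inequality gives $|\eta^\pm|\le CM^\pm r$. Hence $Y\|Z^\pm\|\le CM^\pm\delta_0e^{-\gamma r}$ and
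\begin{equation}\label{e3}
\|\zeta^\pm(t)\|\le Ce^{-\gamma(t-t^\pm)}\|\zeta^\pm(t^\pm)\|+CM^\pm(\eps+\delta_0e^{-\gamma r(t)}).
\end{equation}
We integrate the derivatives of the quantities \eqref{inv} and use $T\le C/\eps$. For every $L\ge0$ we find
\begin{equation}\label{e4}
\operatorname*{osc}_{J^\pm\cap\{r\ge L\}}\frac{\xi^\pm}{k(X)}+\operatorname*{osc}_{J^\pm\cap\{r\ge L\}}\Theta(Z^\pm)\le CM^\pm(\eps+\delta_0e^{-\gamma L}).
\end{equation}
For small $\delta_0$ and $\eps$, \eqref{e3} and \eqref{e4} give $M^-\le C$ and $\zeta^-(t_*)=O(\eps)$.

On $[t_*/2,t_*]$ the function $Y$ is exponentially small and $w=O(\eps)$. Thus $X'=\eps k+O(\eps^2)$ and $(\log Y)'=g+O(\eps)$ there, so that $\Theta(p'(t_*))=O(\eps^2)$. The derivative $w'(t_*/2)$ is bounded by parabolic regularity, and the last equation in \eqref{var}, applied to $p'$, gives $w'(t_*)=O(\eps^2)$. From $\dot T(\log Y)'=\eta^+-\eta^-$ at $t_*$ we get $|\dot T|\le C(1+M^+)/\eps$. Therefore
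\begin{equation}\label{e5}
\|\zeta^+(t_*)\|+|\Theta(Z^+(t_*))-\Theta(Z^-(t_*))|\le C\eps(1+M^+).
\end{equation}
At time $T$ we have $\Theta(Z^+)=-g\xi^+/k$ with $g\ge\gamma$. So \eqref{e4} and \eqref{e5} yield $|\xi^+(T)|\le C+C(\eps+\delta_0)M^+$. By \eqref{e3}--\eqref{e5}, a bound of the same form holds for $M^+$. Hence $M^+\le C$.

\emph{Step 3: the limit.} Take any sequence of data $(\eps,p,Z^-(0))$ with $(\eps,p)\to(0,p_-)$. We may assume that $DX_\infty(p_-)Z^-(0)\to\xi_\infty$. By Step 2 and compactness, we may also assume that $Z^+(T+\cdot)$ converges locally uniformly on $(-\infty,0]$. The limit $Z^0$ solves the variational equation for $\eps=0$ along $\Gamma(X_+,\cdot)$, with $\eta^0(0)=0$ and with $\xi^0,\zeta^0$ bounded.

For fixed $L$, \eqref{e4} and \eqref{e5} give
\[
\Big(\frac gk\,\xi^+\Big)(T-L)=\Big(\frac gk\,\xi^-\Big)(L)+O(e^{-\gamma L})+o(1).
\]
For $\eps=0$ the function $X_\infty$ is constant along solutions, and $X_\infty(X,0,w)=X$. Therefore $\xi^-(L)=\xi_\infty+O(e^{-\gamma L})+o(1)$. It follows that
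\[
\xi^0(-\infty)=\xi_\infty\,\frac{(g/k)(X_-)}{(g/k)(X_+)}.
\]
A solution with $\eta^0(0)=0$ and bounded $\xi^0,\zeta^0$ is determined by $\xi^0(-\infty)$. Indeed, if this limit vanishes, then \eqref{e3} and \eqref{e4} with $\eps=0$ and $t^+=-\infty$ give $M^+\le C\delta_0M^+$. One such solution, with limit $1$, is obtained by differentiating the backward orbit of $\Gamma(X,\delta)$ with respect to $X$ at $X_+$. Thus $Z^0(0)=\xi^0(-\infty)\,\partial_X\Gamma(X_+,\delta)$, which proves \eqref{DT}.
\end{proof}

\subsection{Homogeneous linear equations}

We also need a known Harnack-type estimate; see \cite{HPS} for much more general results.

\begin{lemma}\label{Har}
Let $z>0$ solve $z_t=D\Delta z+qz$ in $\Omega\times(0,\infty)$ with Dirichlet conditions, where $D>0$ and $q$ is bounded. Then $C^{-1}\la z,\varphi\ra\varphi\le z\le C\la z,\varphi\ra\varphi$ for all $t\ge1$.
\end{lemma}
\begin{proof}
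The function $z(t)$ lies between $e^{\pm\|q\|_\infty}e^{D\Delta}z(t-1)$. In a smooth bounded domain, the kernel of $e^{D\Delta}$ lies between two positive multiples of $\varphi(x)\varphi(y)$ \cite[Chapter 4]{Da}.
\end{proof}

\section{Concentration of principal eigenfunctions}\label{S3}

Differentiating the equation for $\psi_X$ gives
\begin{equation}\label{HF}
\mu'(X)=\int_\Omega\varphi\psi_X^2>0,\qquad \partial_X\psi_X=\cR_X(\varphi\psi_X),\qquad I'(X)=\la\varphi^2,\cR_X(\varphi\psi_X)\ra.
\end{equation}
Here $\cR_X$ is the inverse of $-\Delta-X\varphi+\mu(X)$ on $\psi_X^\perp$, extended by $\cR_X\psi_X=0$.

\begin{lemma}\label{conc}
In every smooth bounded domain there is $X_0$ with $\mu(X_0)>0$ and $I'(X_0)<0$.
\end{lemma}
\begin{proof}
Let $M:=\max\varphi$. By the variational characterization of $\mu$, we have $\mu(X)/X\to M$ as $X\to\infty$, and
\[
\int_\Omega(M-\varphi)\psi_X^2\le M-\mu(X)/X\to0.
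\]
The Cauchy-Schwarz inequality gives $\limsup_{X\to\infty}\int_\Omega\psi_X\le|\{\varphi>M-\delta\}|^{1/2}$ for every $\delta>0$. The set $\{\varphi=M\}$ has measure zero, since $\varphi$ is analytic. So the positive function $I$ tends to zero, and $I'$ is negative at arbitrarily large points.
\end{proof}

If $\varphi$ has two competing maxima, then $I$ can drop abruptly.

\begin{lemma}\label{dumb}
For $N\ge2$ and $d,b>0$, there are a smooth bounded domain and $X_0$ with $\mu(X_0)>0$ and $\beta(X_0)<0$.
\end{lemma}
\begin{proof}
Take a rectangular box which is not a cube, and a distant ball with the same first eigenvalue. Let $D_1$ and $D_2$ be small balls about their respective centers. Dilate the ball by $1+s$, $|s|\le\bar s$, join it to the box by a thin tube, and round off the edges. This gives a smooth family of domains $\Omega_s$. Put $M_i(s):=\max_{\overline D_i}\varphi$.

If the tube and the rounding are small enough, depending on $\bar s$, then $\pm(M_2-M_1)>0$ at $s=\pm\bar s$. Let $s_0$ be the largest zero of $M_2-M_1$. As $\bar s$, the tube, and the rounding tend to zero, the eigenfunction of $\Omega_{s_0}$ converges to a combination of those of the box and the ball with equal maxima. The convergence holds in $L^2$ and locally in $C^2$. The extension of $\varphi$ by zero satisfies $-\Delta\varphi\le\lambda_1\varphi$, so the mean value inequality excludes global maxima outside $D_1\cup D_2$.

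We can therefore fix the family so that, at $s_0$, the function $\varphi$ has exactly two global maxima, one in each $D_i$, both nondegenerate. Let $h_{i1},\dots,h_{iN}$ be the eigenvalues of $-D^2\varphi$ at these points. Both lists have the sum $\lambda_1M_1$. The second is nearly constant, and the first is near a fixed nonconstant list. By strict concavity of the square root and the logarithm, the numbers
\[
\kappa_i:=\sum_j(h_{ij}/2)^{1/2},\qquad \iota_i:=\prod_jh_{ij}^{-1/8}
\]
satisfy $\kappa_1<\kappa_2$ and $\iota_1>\iota_2$.

Let $\mu_i$ and $\psi_i$ be the principal Dirichlet eigenvalue and normalized eigenfunction of $\Delta+X\varphi$ in $D_i$. We use the harmonic approximation and the decay estimates for nondegenerate wells \cite{Si,HS}. They give, as $X\to\infty$ and $s\to s_0$,
\begin{gather*}
\mu_i=M_i(s)X-(\kappa_i+o(1))X^{1/2},\qquad \partial_X\mu_i=\int\varphi\psi_i^2=M_i(s)-(\tfrac12\kappa_i+o(1))X^{-1/2},\\
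\int\varphi^2\psi_i=(C_0\,\iota_i+o(1))X^{-N/8},
\end{gather*}
with $C_0>0$ independent of $i$. They also show that cutoffs of $\psi_1,\psi_2$ solve the eigenvalue equation in $\Omega_s$ up to $O(e^{-\gamma\sqrt X})$. Finally, if $\mu_1-\mu_2$ is bounded, then $\Delta+X\varphi$ has only two eigenvalues above $\mu_1-\gamma\sqrt X$ in $\Omega_s$.

For large $X$ we have $\mu_1>\mu_2$ at $s_0$, and $\mu_1<\mu_2$ at any fixed $s>s_0$. Hence for large $X_*$ there is $s$, with $s\to s_0$ as $X_*\to\infty$, such that $\mu_1=\mu_2$ at $X_*$. Fix this $s$. For $|X-X_*|\le1$ the expansions yield
\[
\partial_X(\mu_2-\mu_1)=\tfrac12(\kappa_2-\kappa_1+o(1))X_*^{-1/2}.
\]
At $X=X_*\pm X_*^{-N}$ we thus have $\pm(\mu_2-\mu_1)\ge\gamma X_*^{-N-1/2}$. Consequently $\psi_X$ is exponentially close in $L^2$ to $\psi_1$ at the left point and to $\psi_2$ at the right point. Since $\iota_1>\iota_2$, there is $X_0$ between them with $I'(X_0)\le-\gamma X_*^{7N/8}$.

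On the other hand, $-\Delta\psi_X\le CX\psi_X$ implies $\|\psi_X\|_\infty\le CX^{N/4}$. Hence $\beta(X_0)/X_0\le I'(X_0)+CX_*^{N/4}<0$ for large $X_*$.
\end{proof}

\section{Predator-prey Dirichlet systems}\label{S4}

In this section we assume (h). Put $\eps:=1/c$, $a_1=d\lambda_1+\eps K$, $U:=cu$, and $V:=bv$. Then \eqref{P} becomes
\begin{equation}\label{Q}
\begin{aligned}
U_t&=d(\Delta+\lambda_1)U+U\big(\eps(K-U)-V\big),\\
V_t&=\Delta V+V(a_2+U-V/b),
\end{aligned}
\end{equation}
which also makes sense for $\eps=0$. We write
\[
\psi:=\psi_{X_0},\qquad m:=\int_\Omega\varphi^3,\qquad g(X):=a_2+\mu(X),\qquad k(X):=X(K-mX).
\]
By \eqref{HF} we have $g'>0$. Moreover, $g(X_0)=0$ and $a_2<\lambda_1$.

\subsection{Linearization}

\begin{lemma}\label{lin}
Let $K>mX_0$ and $s:=(K-mX_0)/I(X_0)$. For small $\eps>0$, system \eqref{Q} has exactly one coexistence state $(U,\eps W)$. The pair $(U,W)$ extends smoothly to $\eps=0$, with value $(X_0\varphi,s\psi)$. The linearization has two eigenvalues near $0$, whose sum and product are
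\begin{equation}\label{tr}
\tau=-\eps\big(mX_0+s\beta(X_0)\big)+o(\eps),\qquad \pi=\eps X_0sI(X_0)\mu'(X_0)+o(\eps).
\end{equation}
The rest of its spectrum lies in a fixed half-plane $\operatorname{Re}\lambda\le-\gamma<0$.
\end{lemma}
\begin{proof}
Write $U=X\varphi+\eps U_1$ with $U_1\perp\varphi$. The stationary equations are
\begin{equation}\label{st}
-d(\Delta+\lambda_1)U_1=U(K-U-W),\qquad(\Delta+a_2+U-\eps W/b)W=0.
\end{equation}
For $\eps=0$ they have a solution with $X=X_0$ and $W=s\psi$. The derivative in $(X,U_1,W)$ at this solution is Fredholm of index zero between H\"older spaces. Let $(\dot X,\dot U_1,\dot W)$ lie in its kernel. Testing the second equation with $\psi$ gives $\dot X=0$, so that $\dot W\in\R\psi$. Testing the first with $\varphi$ gives $\dot W=0$, and then $\dot U_1=0$. The implicit function theorem yields a locally unique smooth branch, which is positive by Hopf's lemma.

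Now let $(U,V)$ be arbitrary coexistence states with $\eps\to0$. From $-\Delta U\le(\lambda_1+\eps K/d)U$ we get $U/\|U\|_2\to\varphi$ in $H^1$ and $\|U\|_\infty\le C\|U\|_2$. The identity
\begin{equation}\label{id}
\int_\Omega\varphi U\big(\eps(K-U)-V\big)=0
\end{equation}
then shows that $U$ is bounded. Hence $-\Delta V\le CV$, so $V/\|V\|_2$ is bounded in $L^\infty$ and precompact in $L^2$. Using \eqref{id} again, we find $\|V\|_\infty\le C\eps$. If $U\to X\varphi$ along a subsequence, then the limit of $V/\|V\|_2$ is a nonnegative element of the kernel of $\Delta+a_2+X\varphi$. Thus $X=X_0$, and \eqref{id} gives $V/\eps\to s\psi$. By \eqref{st} and elliptic regularity, these states lie on the branch.

In the linearization we write the perturbation of $V$ as $\sqrt\eps$ times a new unknown. The operator becomes $-\operatorname{diag}(H_1,H_2)+\cE$, where
\begin{equation}\label{op}
\begin{aligned}
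H_1&=-d(\Delta+\lambda_1)-\eps(K-U-W),\\
H_2&=-\Delta-a_2-U+\eps W/b,
\end{aligned}
\qquad
\cE=\begin{pmatrix}-\eps U&-\sqrt\eps\,U\\ \sqrt\eps\,W&-\eps W/b\end{pmatrix}.
\end{equation}
The operators $H_1,H_2$ are self-adjoint and nonnegative. Their kernels are $\R U$ and $\R W$, and their spectral gaps are uniform in $\eps$. Since $\|\cE\|=O(\sqrt\eps)$, the spectrum splits as claimed.

Let $P$ be the projection onto the kernel of $\operatorname{diag}(H_1,H_2)$. Its reduced inverse $\mathcal S$ tends to $\operatorname{diag}(\cR/d,\cR_{X_0})$. Second order perturbation theory \cite[Chapters II and VII]{K} gives
\[
\tau=\operatorname{tr}(P\cE P)+\operatorname{tr}(P\cE\mathcal S\cE P)+O(\|\cE\|^3),\qquad \pi=\det(P\cE P|_{\operatorname{ran}P})+O(\|\cE\|^3).
\]
This yields the formula for $\pi$, and
\[
\frac\tau\eps\to-mX_0-\frac sb\int_\Omega\psi^3-X_0s\Big(\la\varphi^2,\cR_{X_0}(\varphi\psi)\ra+\frac1d\la\psi^2,\cR(\varphi\psi)\ra\Big).
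\]
By \eqref{beta} and \eqref{HF}, this is the formula for $\tau$.
\end{proof}

\subsection{Outbreaks}

Let $\chi_X:=\psi_X/\la\psi_X,\varphi\ra$ and $\mathcal W:=\{w\in C_0(\overline\Omega)^2: w_1,w_2\perp\varphi\}$. We use the coordinates
\[
X=\la U,\varphi\ra,\qquad Y=\la V,\varphi\ra,\qquad \bar u:=U/X=\varphi+w_1,\qquad \bar v:=V/Y=\chi_X+w_2.
\]
With $f_1:=\eps(K-X\bar u)-Y\bar v$ and $f_2:=a_2-\lambda_1+X\bar u-Y\bar v/b$, system \eqref{Q} reads
\begin{align*}
X'&=X\la f_1\bar u,\varphi\ra,& \bar u_t&=d(\Delta+\lambda_1)\bar u+f_1\bar u-\la f_1\bar u,\varphi\ra\bar u,\\
Y'&=Y\la f_2\bar v,\varphi\ra,& \bar v_t&=(\Delta+\lambda_1)\bar v+f_2\bar v-\la f_2\bar v,\varphi\ra\bar v .
\end{align*}
This has the form \eqref{abs}, with the functions $g$ and $k$ defined above, and $(H_1)$ holds. The operator $A(X)$ is triangular. One diagonal entry is $d(\Delta+\lambda_1)$ on $\varphi^\perp$. The other is similar to the operator induced by $\Delta+X\varphi-\mu(X)$ on $C_0(\overline\Omega)/\R\psi_X$. Hence $(H_2)$ holds too.

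For $\eps=0$ and $X_+>X_0$, we call the orbit through $\Gamma(X_+,Y)$, with $Y>0$ small, the \emph{outbreak} from $X_+$. It does not depend on $K$.

\begin{lemma}\label{out}
The outbreak from $X_+$ is a positive solution. As $t\to\infty$ it converges to $\mathbf e(E(X_+))$, where $E:(X_0,\infty)\to(0,X_0)$ is smooth.
\end{lemma}
\begin{proof}
As $t\to-\infty$ we have $w\to0$, by regularity also in $C^1$. So $U,V>0$ for very negative $t$, and hence for all $t$. Both are bounded by comparison. By Lemma \ref{Har}, $U$ is comparable to $X\varphi$ and $V$ to $Y\varphi$ for $t\ge1$. Thus $-X'=\int\varphi UV$ is comparable to $XY$, and $X$ decreases to a limit $X_-\ge0$.

If $X_-=0$, then $U\to0$, and $V$ decays exponentially because $a_2<\lambda_1$. But then $\log X$ is bounded, a contradiction. So $X_->0$ and $\int^\infty Y<\infty$, whence $Y\to0$. By variation of constants, $\|U-X\varphi\|_\infty$ is integrable and tends to zero as well.

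If $X_-\ge X_0$, then
\[
\frac d{dt}\log\la V,\psi\ra=\frac{\la(U-X_0\varphi-V/b)V,\psi\ra}{\la V,\psi\ra}\ge-\|U-X\varphi\|_\infty-\|V\|_\infty/b.
\]
The right-hand side is integrable, which contradicts $Y\to0$. Hence $X_-<X_0$.

It follows that $V\to0$ and $U\to X_-\varphi$ exponentially. By comparison, the quotient of $V(t)$ and $e^{(t-t_1)(\Delta+a_2+X_-\varphi)}V(t_1)$ tends to $1$ as $t_1\to\infty$, uniformly in $t\ge t_1$. Therefore $\bar v\to\chi_{X_-}$, and the orbit converges to $\mathbf e(X_-)$. The function $E(X_+):=X_-$ is smooth by Remark \ref{R}.
\end{proof}

The next lemma is the only step in the construction of the cycle which uses the sign of $\beta$. Put
\[
Q(X_+):=\int_{E(X_+)}^{X_+}\frac{g(X)}X\,dX.
\]

\begin{lemma}\label{over}
We have $E(X_+)\to X_0$ as $X_+\downarrow X_0$, and $Q(X_+)<0$ for $X_+>X_0$ close to $X_0$.
\end{lemma}
\begin{proof}
Let $\eps=0$ and take a $C^4$ center manifold at $\mathbf e(X_0)$. It is a graph over $(X,Y)$ and contains the nearby equilibria, so $w=O(Y)$ on it. Its orbits in $\{Y>0\}$ solve the regular equation $dY/dX=G/k_2$, where $k_2<0$. The solution of this equation through $(X_0,0)$ has a nondegenerate maximum there. Hence the solution through $(X_+,0)$ is a small positive arc which returns to $Y=0$ near $X_0$. This arc is the outbreak, which proves the first claim.

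On the center manifold we replace $Y$ by $y:=\la V,\psi_X\ra$. Then
\[
V=y\psi_X+O(y^2),\qquad U=X\varphi+y\,u_1(X)+O(y^2),\qquad u_1\perp\varphi.
\]
The terms of order $y$ in the equation for $U$ give $gu_1=d(\Delta+\lambda_1)u_1-X\varphi\psi_X$ modulo $\R\varphi$. Thus $u_1(X_0)=-(X_0/d)\cR(\varphi\psi)$. Since $\la V,\partial_X\psi_X\ra=O(y^2)$, we obtain
\[
X'=-XI(X)y+O(y^2),\qquad y'=g(X)y-n(X)y^2+O(y^3),
\]
where $n(X):=b^{-1}\int\psi_X^3-\la\psi_X^2,u_1(X)\ra$. Note that $X_0I'(X_0)+n(X_0)=\beta(X_0)$. Along the arc, $g$ and $y$ tend to zero uniformly as $X_+\downarrow X_0$. Therefore
\[
\frac{d}{dX}\big(I(X)y\big)=-\frac{g(X)}X+\Big(\frac{\beta(X_0)}{X_0}+o(1)\Big)y .
\]
Since $y$ vanishes at both ends, integration gives $Q(X_+)=(\beta(X_0)/X_0+o(1))\int y\,dX<0$.
\end{proof}

We now choose $K$ so that an outbreak and the subsequent recovery form an attracting loop. No further information on $E$ is needed.

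\begin{lemma}\label{sel}
There are $X_+>X_0$ and $K>mX_+$ such that, with $X_-:=E(X_+)$,
\[
\int_{X_-}^{X_+}\frac gk\,dX=0\qquad\text{and}\qquad\Lambda:=\frac{(g/k)(X_-)}{(g/k)(X_+)}\,E'(X_+)\in(0,1).
\]
\end{lemma}
\begin{proof}
Denote the integral by $\mathcal J(X_+,K)$. By Lemma \ref{over} there is a maximal interval $(X_0,X^*)$ on which $Q<0$. Let $X_+$ belong to it. Then $K\mathcal J\to Q(X_+)<0$ as $K\to\infty$, and $\mathcal J\to+\infty$ as $K\downarrow mX_+$. At a zero of $\mathcal J$,
\[
\partial_K\mathcal J=-\int_{X_-}^{X_+}\frac gk\Big(\frac1{K-mX}-\frac1{K-mX_0}\Big)dX<0.
\]
So there is a unique zero $K(X_+)$, and it depends smoothly on $X_+$.

We claim that $K(X_+)\to\infty$ as $X_+\to X^*$. If $X^*=\infty$, this follows from $K>mX_+$. Otherwise $Q(X^*)=0$, and the claim follows from
\[
0=(K-mX_0)\mathcal J\ge Q(X_+)+\frac mK\int_{X_-}^{X_+}\frac{g(X)(X-X_0)}X\,dX .
\]
Thus $K'>0$ somewhere. Since $\partial_{X_+}\mathcal J=(g/k)(X_+)(1-\Lambda)$, we have $\Lambda<1$ at that point.

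On the other hand, $E<X_0$ and $E(X_+)\to X_0$ as $X_+\downarrow X_0$. So $E'<0$ somewhere in $(X_0,X^*)$, and there $\Lambda>0$. Being continuous on an interval, $\Lambda$ takes a value in $(0,1)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $K>mX_0(1+I(X_0)/|\beta(X_0)|)$. Then $\tau$ and $\pi$ in \eqref{tr} are positive and of order $\eps$, so that $\tau^2<4\pi$. Lemma \ref{lin} gives (i).

For (ii), take $X_\pm$ and $K$ from Lemma \ref{sel}. Choose $\delta$ so small that the last intersection $p_-$ of the outbreak from $X_+$ with $\Sigma=\{Y=\delta\}$ satisfies the assumptions of Lemma \ref{EE}. The outbreak runs from $p_+:=\Gamma(X_+,\delta)$ to $p_-$ in finite time, and it is transversal to $\Sigma$ at both points. The semiflow therefore defines a map $\mathcal G_\eps$ from a neighborhood of $p_+$ in $\Sigma$ to a neighborhood of $p_-$ in $\Sigma$. This map is smooth in $(\eps,p)$ up to $\eps=0$, and
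\[
X_\infty\big(\mathcal G_0(\Gamma(X,\delta))\big)=E(X).
\]

Consider the Poincar\'e map $\mathcal P_\eps:=\mathcal G_\eps\circ\cT_\eps$. By Lemma \ref{EE}, $\mathcal P_\eps(p)\to p_-$ as $(\eps,p)\to(0,p_-)$, and $D\mathcal P_\eps(p)$ tends to an operator of rank one with trace $\Lambda\in(0,1)$. This operator is a strict contraction in an equivalent norm. Hence, for small $\eps$, the map $\mathcal P_\eps$ is a contraction of a fixed small ball about $p_-$ into itself.

Its fixed point lies on a nonstationary periodic orbit whose nontrivial Floquet multipliers are inside the unit circle. The orbit is thus orbitally exponentially stable \cite[Section 8.2]{H}. Its period is $(T_0+o(1))/\eps$. It attracts the positive solution starting at $p_-$, so it is nonnegative. Since $X,Y>0$ on it, it is positive by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C}]
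Take $X_0$ from Lemma \ref{conc} and put $a_2:=-\mu(X_0)<0$. By \eqref{beta}, hypothesis (h) holds for all large $d$ and $b$, and Theorem \ref{T2} applies. For the corollary, use Lemma \ref{dumb} instead.
\end{proof}

\section{Symmetry of limit profiles}\label{S5}

\subsection{Proof of Theorem \ref{T3}}

We use the equivariant Hopf theorem \cite{GS}, applied on a center manifold, in the following form. Consider an $O(N)$-equivariant system with a smooth branch of invariant steady states. Suppose that at some parameter the only eigenvalues on the imaginary axis are $\pm i\omega_0\ne0$, and that they cross it with nonzero speed. Suppose also that the generalized eigenspace of $i\omega_0$ is the complexification of an absolutely irreducible representation. Let $S^1$ act on this space by phase shifts. Then every subgroup of $O(N)\times S^1$ whose fixed space has complex dimension one yields a branch of small periodic solutions with that symmetry, tangent to the fixed space.

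After a dilation, which changes only $a_1$ and $a_2$, we may assume that $B=\{1/h<|x|<1/h+1\}$ with $h>0$ small. With $\rho:=|x|-1/h\in(0,1)$,
\[
\Delta=\partial_\rho^2+\frac{(N-1)h}{1+h\rho}\,\partial_\rho+\frac{h^2}{(1+h\rho)^2}\,\Delta_{\mathbb S^{N-1}} .
\]
Fix $a_2,d,b,K$ for the interval $(0,1)$ such that (h) holds and $\tau/\eps$ in \eqref{tr} has a positive limit $\tau_1$. Consider \eqref{Q} in $B$, with $\lambda_1=\lambda_1(B)$. The radial problem depends smoothly on $h$ and reduces to the problem on $(0,1)$ at $h=0$. The implicit function theorem in Lemma \ref{lin} thus gives radial steady states which are smooth in $(\eps,h)$ near $(0,0)$ and positive for $\eps>0$.

On spherical harmonics of degree $j$, the linearization is the radial one minus $\nu(1+h\rho)^{-2}\operatorname{diag}(d,1)$, where $\nu=\nu_j:=h^2j(j+N-2)$. We regard $\nu\ge0$ as a free parameter. For a small fixed $\nu_0$, for $\nu\le\nu_0$, and for small $(\eps,h)$, there are two eigenvalues near $0$, and the others have negative real part. For $\nu\ge\nu_0$, \eqref{op} shows that every eigenvalue has real part at most $-\gamma\nu_0+C\sqrt\eps<0$.

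The sum $\tau$ and the product $\pi$ of the two small eigenvalues are smooth in $(\eps,h,\nu)$. For $\eps=0$ the linearization of \eqref{Q} is triangular, with nonpositive self-adjoint diagonal entries. Together with \eqref{tr}, this gives
\begin{gather*}
\tau(0,h,0)=0,\qquad \pi(0,h,\nu)\ge0,\\
\partial_\eps\tau=\tau_1>0,\qquad\partial_\nu\tau=-(d+1),\qquad\partial_\eps\pi>0\qquad\text{at }(0,0,0).
\end{gather*}
Near the origin, then, $\pi>0$ for $\eps>0$, and $\tau$ is strictly decreasing in $\nu$. For small $h$, the equation $\tau(\eps,h,\nu_\ell)=0$ has a solution $\eps=(d+1+o(1))\nu_\ell/\tau_1>0$. At this value a simple pair $\pm i\omega_0$ crosses the imaginary axis with nonzero speed in degree $\ell$. No other degree has spectrum on the axis.

The spherical harmonics of degree $\ell$ form an absolutely irreducible representation of $O(N)$. Those on which $R_\theta$ acts as multiplication by $e^{i\ell\theta}$ are the multiples of $(x_1+ix_2)^\ell$. We apply the Hopf theorem to the subgroup in which $R_\theta$ is compensated by the phase shift $\ell\theta$. It gives rotating waves with initial values
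\begin{equation}\label{rw}
(U_0,V_0)=\text{(radial steady state)}+\varsigma\operatorname{Re}\Big[\big(q_1(\rho),\sqrt\eps\,q_2(\rho)\big)\frac{(x_1+ix_2)^\ell}{|x|^\ell}\Big]+o(\varsigma)
\end{equation}
as the amplitude $\varsigma$ tends to $0$. Here $(q_1,q_2)$ is the eigenfunction for $i\omega_0$ in the scaling of \eqref{op}. By parabolic regularity the expansion holds in $C^2(\overline B)$, so the waves are positive. They are invariant under $R_{2\pi/\ell}$, and their limit profiles are the rotations $(U_0,V_0)\circ R_\theta$.

Since $\nu_\ell=O(\eps)$, the leading term of the perturbation in \eqref{op} is the off-diagonal part of $\cE$. After normalization we thus have $(q_1,q_2)\to(\varphi,-i\kappa\psi)$ in $C^1[0,1]$ as $h\to0$. Here $\kappa>0$, and $\varphi,\psi$ refer to the interval. In particular, neither $U_0$ nor $V_0$ is invariant under all $R_\theta$.

If a nonradial function $z$ is foliated Schwarz symmetric with respect to $p$, then $\int_Bz(x)\,x\,dx$ is a positive multiple of $p$. For $\ell\ge2$, invariance under $R_{2\pi/\ell}$ would force $p$ to be orthogonal to the $x_1x_2$-plane. Then $z$ would be invariant under all $R_\theta$. This proves (ii).

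For $\ell=1$, the vector $\int_BU_0(x)\,x\,dx$ has a nonzero component in the $x_1x_2$-plane. It turns with the wave, so the limit profiles have no common $p$. It remains to check \eqref{refl}. Take $e=(e_1-e_2)/\sqrt2$. Every $z\in C^2(\overline B)$ which vanishes on $\partial B$ satisfies
\[
|z(x)-z(\sigma_e(x))|\le C\|z\|_{C^2}\,|x\cdot e|\operatorname{dist}(x,\partial B),
\]
because its angular derivatives vanish on $\partial B$. Hence the leading terms of $U_0-U_0\circ\sigma_e$ and $V_0-V_0\circ\sigma_e$ are
\[
\sqrt2\,\varsigma\,\varphi(\rho)\,\frac{x\cdot e}{|x|}\qquad\text{and}\qquad-\sqrt{2\eps}\,\varsigma\,\kappa\,\psi(\rho)\,\frac{x\cdot e}{|x|}.
\]
By Hopf's lemma they dominate the errors if we take first $h$ and then $\varsigma>0$ small. This proves (i).\qed

\subsection{Proof of Theorem \ref{T4}}

For $q\in C(\overline\Omega)$, let $\theta_d[q]$ be the largest nonnegative solution of $-d\Delta z=z(q-z)$ with Dirichlet conditions. It is positive if $-d\Delta-q$ has a negative eigenvalue and zero otherwise, and the map $\theta_d$ is continuous and compact \cite{CC}. The map $v\mapsto\theta_1[a_2+c\,\theta_d[a_1-bv]]$ preserves the set $\{0\le v\le|a_2|+c|a_1|\}$. Schauder's theorem gives a steady state $(u^*,v^*)\ge0$ for which the operators
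\[
L_1:=-d\Delta-(a_1-u^*-bv^*),\qquad L_2:=-\Delta-(a_2-v^*+cu^*)
\]
are nonnegative. Let $(u,v)$ be a positive solution, $y:=u-u^*$, and $z:=v-v^*$. Then
\begin{equation}\label{yz}
u_t=-L_1u-u(y+bz),\qquad v_t=-L_2v-v(z-cy).
\end{equation}

Let $\Phi(r):=\int_1^r(s-1)|s-1|s^{-1}ds\ge0$, so that $\Phi''(r)=|1-r^{-2}|$. For $t>0$ define
\begin{align*}
\mathcal F_1&:=\int_\Omega(u^*)^2\,\Phi\Big(\frac u{u^*}\Big),&\mathcal D_1&:=d\int_\Omega(u^*)^2\,\Phi''\Big(\frac u{u^*}\Big)\Big|\nabla\frac u{u^*}\Big|^2&&\text{if }u^*>0,\\
\mathcal F_1&:=\frac12\int_\Omega u^2,&\mathcal D_1&:=\la L_1u,u\ra&&\text{if }u^*\equiv0.
\end{align*}
In the first case, $u/u^*$ is positive and $C^1$ on $\overline\Omega$ by Hopf's lemma. Moreover,
\[
-u^*L_1u=d\operatorname{div}\big((u^*)^2\nabla(u/u^*)\big),\qquad u^*u\,\Phi'(u/u^*)=y|y|.
\]
Define $\mathcal F_2,\mathcal D_2$ in the same way for $v$. In all cases $\mathcal D_i\ge0$, and \eqref{yz} gives
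\[
\mathcal F_1'=-\mathcal D_1-\int_\Omega y|y|(y+bz),\qquad\mathcal F_2'=-\mathcal D_2-\int_\Omega z|z|(z-cy).
\]
Put $\kappa:=\sqrt{bc}$, $\vartheta:=\sqrt{b/c}$, and $\tilde z:=\vartheta z$. Then
\begin{equation}\label{Ly}
(\mathcal F_1+\vartheta^3\mathcal F_2)'=-\mathcal D_1-\vartheta^3\mathcal D_2-\int_\Omega\Big(|y|^3+|\tilde z|^3+\kappa\,y\tilde z\,(|y|-|\tilde z|)\Big).
\end{equation}
The last integrand is nonnegative if $\kappa^2\le9+6\sqrt3$. Indeed, for $A,B>0$ and $r:=A/B+B/A$,
\begin{align*}
\frac{(A^3+B^3)^2-(9+6\sqrt3)A^2B^2(A-B)^2}{A^3B^3}&=r^3-3r+2-(9+6\sqrt3)(r-2)\\
&=(r-1-\sqrt3)^2(r+2+2\sqrt3)\ge0.
\end{align*}
Hence $\mathcal F_1,\mathcal F_2$ are bounded and $\mathcal D_1,\mathcal D_2$ are integrable on $(1,\infty)$.

Let $t_n\to\infty$. By parabolic estimates, a subsequence of $(u,v)(\cdot,t_n+\cdot)$ converges in $C^{2,1}$, locally in time, to an entire solution $(\hat u,\hat v)$. Put $\hat y:=\hat u-u^*$ and $\hat z:=\hat v-v^*$. If $u^*>0$, then $\hat u(t)\not\equiv0$ for all $t$ by Fatou's lemma, because $\Phi(0+)=\infty$. So $\hat u>0$ in this case. In both cases $\mathcal D_1$ vanishes along $\hat u$, which means that $L_1\hat u(t)=0$ for all $t$.

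The kernel of $L_1$ is trivial or spanned by a positive function. If $\hat u(t)\not\equiv0$, then \eqref{yz} shows that $\hat y+b\hat z=-\hat u_t/\hat u$ is independent of $x$. It vanishes on $\partial\Omega$, so it is zero. If $\hat u(t)\equiv0$, then $u^*\equiv0$ and $\hat y=0$. Thus $\hat y(\hat y+b\hat z)=0$ in every case, and likewise $\hat z(\hat z-c\hat y)=0$. Together these give $c\hat y^2+b\hat z^2=0$. Hence $(u,v)\to(u^*,v^*)$.

In a radial domain we apply this to a radial solution and conclude that $(u^*,v^*)$ is radially symmetric.\qed

\begin{remark}
Some questions are left open. Theorem \ref{T1} requires a large ratio $d$ of the diffusion rates, and Corollary \ref{C} removes this restriction only in special domains. We do not know whether \eqref{P} can oscillate on an interval when $d=1$. The rotating waves of Theorem \ref{T3} bifurcate from a steady state which is already unstable, so they are unstable at small amplitude. We do not know whether stable nonradial limit profiles exist in annuli, or whether any nonradial limit profile exists in a ball. Finally, we do not claim that the constant $9+6\sqrt3$ is optimal for \eqref{P}.
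\end{remark}

\end{document}
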